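# The Ratio-Cost Governs the Approximability of Hierarchical Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dasgupta's cost function turns similarity-based hierarchical clustering into an optimization problem, for which the best known approximation factor is $O(\sqrt{\log n})$. Wang and Wang rescaled this cost to the *ratio-cost* $\rho$, whose optimum $\rho^*\ge 1$ measures how far a graph is from a perfect hierarchical structure. They solved the case $\rho^*=1$ exactly and left open whether $\sqrt{\log n}$ can be improved.

We show that this factor has to be paid only on $\rho^*-1$. For every weighted graph we compute, in time $2^{\mathrm{poly}(1/\varepsilon)}\mathrm{poly}(n)$, a tree with
$$\rho\le 1+\varepsilon+O\big(\varepsilon^{-1}\log(1/\varepsilon)\sqrt{\log n}\big)(\rho^*-1).$$
We also show that the remaining factor is that of the balanced separator problem. An $a$-approximation for Dasgupta's cost gives an $O(a)$-approximation for balanced separator, through instances of size $n^{O(\log 2a)}$. The same holds for approximating $\rho^*-1$, however close $\rho^*$ is to 1. Hence the exponent $1/2$ can be lowered for hierarchical clustering if and only if it can be lowered for balanced separator, up to a slightly superpolynomial running time. Finally, integrality gaps for sparsest cut transfer to the semidefinite relaxation of Dasgupta's cost.

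## 1 Introduction

A hierarchical clustering describes a data set at all granularities by one rooted tree, an *HC-tree*, whose leaves are the data points. Such trees were long defined only by the procedures that build them. Dasgupta [5] proposed an objective instead: each pair pays its similarity times the size of the smallest cluster containing it. Minimizing this cost is NP-hard. The approximation factor was improved from $O(\log^{3/2}n)$ [5] to $O(\log n)$ [17] and then to $O(\sqrt{\log n})$ [3, 4], where it has remained.

Wang and Wang [20] observed that part of the cost is forced, triplet by triplet, on every tree. Dividing by this *base-cost* gives the ratio-cost, whose optimum $\rho_G^*$ can be compared across graphs. They found an optimal tree in polynomial time when $\rho_G^*=1$. They also gave a $(1+\delta^2)$-approximation for graphs obtained from such a graph by rescaling each weight by a factor of at most $\delta$. That model does not allow a single edge to be inserted or deleted. For a general graph, even one with $\rho_G^*$ very close to 1, the guarantee remained $O(\sqrt{\log n})$, and they noted that improving it is open.

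**Our work.** We describe how the approximability of the problem depends on $\rho_G^*$.

1. **An algorithm for all graphs** (Theorem 1). We pay $1+\varepsilon$ on the base-cost, and $O_\varepsilon(\sqrt{\log n})$ only on the part of the optimum above it. This recovers the factor $O(\sqrt{\log n})$ in general. It gives a constant factor when $\rho_G^*-1=O(1/\sqrt{\log n})$, and $1+o(1)$ when $\rho_G^*-1=o(1/\sqrt{\log n})$.

2. **A matching reduction** (Theorem 2). Hierarchical clustering is known to reduce to balanced separator, and we prove the converse. A factor $(\log n)^{\gamma}$ with $\gamma<1/2$, either for Dasgupta's cost or in our algorithm, would improve the bound of Arora, Rao and Vazirani [1] in time $n^{O(\log\log n)}$. Unless that can be done, the threshold $1/\sqrt{\log n}$ in item 1 has the right exponent.

3. **A nearly tight integrality gap** (Theorem 3). Combined with a recent construction for sparsest cut [15], the reduction shows that the semidefinite relaxation of [3] has gap $\sqrt{\log n}/(\log\log n)^{O(1)}$.

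We do not improve the worst-case factor itself. Our reduction takes polynomial time only when $a$ is constant. We also do not know whether the additive $\varepsilon$ in item 1 can be removed.

**More on related work.** Constant factors were known for other special inputs, such as well-clustered graphs [12, 13] and ground-truth inputs [4]. Under the Small Set Expansion hypothesis no constant factor is possible in general [3, 17]. Vainstein et al. [19] replaced a tree by a sketch of constant size to get approximation schemes for dense instances of the maximization objectives. Lemma 1 uses that idea.

Our algorithm also uses the cut decomposition of Frieze and Kannan [8], with vertex weights as in [7], recursive sparse cuts as in [10], and the rounding of Kleinberg and Tardos [11]. The new step is a split of the cost, at each scale, into a dense part charged to the base-cost and a sparse part charged to the excess over it.

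Graph products were used to relate expansion problems in [16], and the expansion of Cartesian products is classical [9]. Bonnet [2] recently used Cartesian powers to transfer the hardness of sparsest cut claimed in [14] to treewidth. Our reduction also uses a Cartesian power. It applies to arbitrary instances and loses only a constant factor.

## 2 The Excess of an HC-tree and Its Properties

### 2.1 Problem setup and the ratio-cost

The input is a graph $G$ on a set $V$ of $n$ vertices, with symmetric weights $w_{ij}\ge0$ of total $W$. Missing edges have weight 0. All HC-trees are binary, which loses nothing [5]. Let $\ell_T(i,j)$ be the number of leaves below the lowest common ancestor of $i$ and $j$ in $T$. Dasgupta's cost is
$$\mathrm{cost}_G(T)=\sum_{\{i,j\}}w_{ij}\,\ell_T(i,j).$$

In every triplet of vertices, one pair is merged first. We write $\{i,j|k\}$ if that pair is $\{i,j\}$. Following [20], define:

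- $\mathrm{totalC}_G(T)$, the sum of $w_{ik}+w_{jk}$ over all relations $\{i,j|k\}$ of $T$;
- $\mathrm{baseC}(G)$, the sum over all triplets of their two smallest weights;
- $\rho_G(T)=\mathrm{totalC}_G(T)/\mathrm{baseC}(G)$ and $\rho_G^*=\min_T\rho_G(T)$.

We have $\mathrm{cost}_G(T)=\mathrm{totalC}_G(T)+2W$ [20]. So an approximation factor for $\rho_G$ is also one for $\mathrm{cost}_G$.

### 2.2 The excess

**Definition 1.** The *regret* of the relation $\{i,j|k\}$ is
$$R(i,j|k)=\max\{w_{ij},w_{ik},w_{jk}\}-w_{ij}.$$
The *excess* $X(T)$ is the sum of the regrets of the relations of $T$. We fix an optimal tree $T^*$ and put $X^*=X(T^*)$.

Thus $X(T)=\mathrm{totalC}_G(T)-\mathrm{baseC}(G)$, and $\rho_G(T)-1=X(T)/\mathrm{baseC}(G)$. Restricting a tree to a subset of its leaves preserves the relations among them. Since regrets are nonnegative, it cannot increase the excess.

**Example.** Take a graph with $\rho^*=1$ and change its weights arbitrarily, by a total amount $\Delta$. Edges may be inserted or deleted. In the tree that was optimal before, the regret of each triplet is at most the total change on its three pairs. Hence $X^*\le(n-2)\Delta$.

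### 2.3 Some properties

For $\tau\ge0$, let $G_\tau$ be the unweighted graph of pairs with $w_{ij}>\tau$, and let $d_v(\tau)$ be the degree of $v$ in it. The relation $\{i,j|k\}$ is *violated at $\tau$* if $w_{ij}\le\tau<\max\{w_{ik},w_{jk}\}$. Its regret is the measure of the set of such $\tau$.

The next claim, proved in Appendix A, says that high degrees are paid for by the base-cost. Edges of low degree that are cut high in the tree are paid for by the excess.

**Claim 1.**

(i) $\displaystyle\int_0^\infty\sum_{v:\,d_v(\tau)\ge2}d_v(\tau)^2\,d\tau\le 6\,\mathrm{baseC}(G)$.

(ii) Let $ij$ be an edge of $G_\tau$ with $d_i(\tau),d_j(\tau)<\ell_T(i,j)/5$. Then at least $\frac35\ell_T(i,j)$ triplets have $ij$ as their only edge in $G_\tau$ and have their relation in $T$ violated at $\tau$.

A cut is *$b$-balanced* if each side contains at least a fraction $b$ of the vertices.

**Observation 1.** A tree $T$ on $N\ge2$ leaves yields a $\frac13$-balanced cut in which every crossing pair has $\ell_T(i,j)>2N/3$. The weight of this cut is at most $3\,\mathrm{cost}(T)/(2N)$.

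To find the cut, descend from the root to the larger child until the cluster has at most $2N/3$ leaves. That cluster is one side.

## 3 Algorithms

### 3.1 Approximating the excess

*Uniform sparsest cut* asks for a cut $(S,\bar S)$ minimizing its weight divided by $|S||\bar S|$. Let $\beta\ge1$ be the factor of a polynomial-time approximation algorithm for it on graphs with at most $2n$ vertices. By [1] we may take $\beta=O(\sqrt{\log n})$.

**Theorem 1.** For every $\varepsilon\in(0,\frac12]$, a randomized algorithm running in time $2^{\mathrm{poly}(1/\varepsilon)}\mathrm{poly}(n)$ returns, with probability at least $1-1/n$, a tree $T$ with
$$X(T)\le\varepsilon\cdot\mathrm{baseC}(G)+O\big(\beta\,\varepsilon^{-1}\log(1/\varepsilon)\big)\,X^*.$$
Equivalently, $\rho_G(T)\le1+\varepsilon+O(\beta\varepsilon^{-1}\log(1/\varepsilon))(\rho_G^*-1)$.

For a small constant $c>0$, the running time is polynomial for all $\varepsilon\ge(\log n)^{-c}$. Trying all powers of two in this range and keeping the best tree gives the following.

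**Corollary 1.** Let $z=(\rho_G^*-1)\sqrt{\log n}$. In randomized polynomial time we can compute a tree $T$ with
$$\rho_G(T)\le1+O\Big(z+\sqrt{z\log(2+1/z)}+(\log n)^{-c}\Big),$$
where the square root is read as 0 if $z=0$.

### 3.2 The algorithm

We may assume $\varepsilon\le\frac1{10}$. It suffices to prove the theorem with $O(\varepsilon)$ in place of $\varepsilon$. Put $q=\lfloor2/\varepsilon\rfloor+2$. A *labeling* of $C\subseteq V$ is a map $\lambda:C\to\{1,\dots,q\}$, and its *classes* are the preimages of the labels. We call the following procedure on $V$.

> **BuildTree**$(C)$
>
> - If $|C|\le20$, return an optimal tree for the subgraph induced by $C$.
> - Otherwise compute $\lambda=$ **Label**$(C)$, and call **BuildTree** on each nonempty class.
> - Join the resulting trees along a path that splits off the classes in increasing order of label.

A labeling fixes the relation of every triplet whose labels are not all equal. If two labels are equal, that pair is merged first. Otherwise the pair with the two largest labels is merged first. Let $X(\lambda)$ be the total regret of these relations.

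**The dense and sparse parts.** Fix $C$ with $s=|C|>20$. For $v\in C$, let $m_v$ be the $\lceil s/10\rceil$-th largest weight at $v$ in the whole graph $G$. Then $\tau<m_v$ if and only if $d_v(\tau)\ge s/10$. Define
$$\bar m=\frac1s\sum_{v\in C}m_v,\qquad M_C=s^3\bar m,\qquad u_{ij}=\max\{0,\;w_{ij}-\max(m_i,m_j)\}.$$

Let $\hat R(i,j|k)$ be the measure of the set of $\tau<\max(m_i,m_j,m_k)$ at which $\{i,j|k\}$ is violated. Then
$$\hat R(i,j|k)\le\max(m_i,m_j,m_k),\qquad R(i,j|k)\le\hat R(i,j|k)+u_{ik}+u_{jk}.$$

Let $D(\lambda)$ be the sum of $\hat R$ over the relations fixed by $\lambda$. Let $U(\lambda)$ be the sum of $u_{ij}$ over pairs with different labels. When $\lambda$ fixes $\{i,j|k\}$, the label of $k$ differs from those of $i$ and $j$. Each pair lies in fewer than $s$ triplets, so
$$X(\lambda)\le D(\lambda)+s\,U(\lambda).\tag{1}$$

We compare these two terms with the corresponding quantities for $T^*$:

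- $D_C^*$ is the sum of $\hat R$ over the relations of $T^*$ inside $C$.
- $U_C^*$ is the sum of $u_{ij}$ over pairs in $C$ with $\ell_{T^*}(i,j)>s/2$.

**Lemma 1.** There is a labeling $\lambda^*$ of $C$ whose classes have size at most $s/2$, with $D(\lambda^*)\le D_C^*+2\varepsilon M_C$ and $U(\lambda^*)\le U_C^*$.

The proof is in Appendix B.1. The procedure **Label** competes with $\lambda^*$ in three steps.

**(Step 1): summarize the dense part.** Give each $v\in C$ the weight $\mu(v)=1+\lfloor m_v/\bar m\rfloor$, or $\mu(v)=1$ if $\bar m=0$. Then $\mu(C)\le2s$ and $m_v\le\bar m\,\mu(v)$. Let $\hat C$ consist of $\mu(v)$ copies of each $v$.

Define an array $f$ on $\hat C^3$. At copies of distinct vertices $i,j,k$, its entry is
$$\frac{\hat R(i,j|k)}{\bar m\,\mu(i)\mu(j)\mu(k)}\in[0,1].$$
All other entries are 0, and $f=0$ if $\bar m=0$. Write $f(Y_1,Y_2,Y_3)$ for the sum of the entries in $Y_1\times Y_2\times Y_3$.

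**Proposition 1** (Frieze and Kannan [8], for three-dimensional arrays). Let $f$ be an array on $Y^3$ with entries in $[0,1]$, and let $\gamma\in(0,1)$. In time $2^{\mathrm{poly}(1/\gamma)}\mathrm{poly}(|Y|)$ one can compute $p\le\mathrm{poly}(1/\gamma)$ triples of sets $Z_{t1},Z_{t2},Z_{t3}\subseteq Y$ and numbers $|c_t|\le\mathrm{poly}(1/\gamma)$ with the following property. With probability at least $9/10$, for all $Y_1,Y_2,Y_3\subseteq Y$,
$$\Big|f(Y_1,Y_2,Y_3)-\sum_{t=1}^pc_t\prod_{r=1}^3|Y_r\cap Z_{tr}|\Big|\le\gamma|Y|^3 .$$

Apply this with $\gamma=\varepsilon/q^3$. The *test sets* are the $3p$ sets $Z_{tr}$, together with one set containing exactly one copy of each vertex. For a labeling, let $\hat C_x$ be the set of copies of vertices with label $x$. Its *profile* is the list of the $\kappa=(3p+1)q$ numbers $|Z\cap\hat C_x|$, over all test sets $Z$ and labels $x$. In particular, the profile contains the class sizes. Put
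$$\delta=\min\Big\{\frac1{60},\ \frac{\gamma}{1+\sum_t|c_t|}\Big\},\qquad\theta=\frac{\delta^2}{8\kappa}.$$
Both are at least $\varepsilon^{O(1)}$.

**(Step 2): decompose the sparse part.** This step has a parameter $\phi\ge0$. We try $\phi=0$ and all values $2^ru_{ij}/(\varepsilon s)$ with $i,j\in C$ and $0\le r\le\lceil2\log_2s\rceil$.

Start with the single part $C$. A part $K$ is *heavy* if $\mu(K)>\theta s$, and *light* otherwise. On each heavy part with at least two vertices, run the sparsest cut algorithm with edge weights $u$ and vertex weights $\mu$. Split $K$ along the returned cut if
$$u(S,K\setminus S)\le2\beta\phi\,\min\{\mu(S),\mu(K\setminus S)\}.\tag{2}$$
Repeat until no part is split.

**(Step 3): label the parts.** There are at most $2/\theta$ heavy parts. Try every way of giving one label to each of them. Also try every *target profile* whose entries are multiples of $\delta s$ in $[0,2s]$. For each choice, solve the following linear program.

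- Each vertex $v$ has a probability vector $y_v$ over the labels. On heavy parts it is concentrated on the chosen label.
- The expected profile, which is linear in $y$, is within $\delta s$ of the target in every coordinate.
- The objective is to minimize $\sum u_{ij}\|y_i-y_j\|_1$ over the pairs lying in a common part.

If the program is feasible, round it *independently in each light part* by the method of [11]. That method gives $v$ the label $x$ with probability $y_v(x)$. It gives $i$ and $j$ different labels with probability at most $\|y_i-y_j\|_1$.

**Label** repeats the three steps $O(\log n)$ times and adds an arbitrary bisection as a further candidate. Among all candidates whose classes have size at most $3s/4$, it returns one minimizing $X(\lambda)$.

**Intuition behind the steps.** The profile determines $D$ up to a small error. So we only need a labeling that has the right profile and cuts little sparse weight. A heavy part expands, so $\lambda^*$ is almost constant on it, and we can guess its label. Light parts are small, so independent rounding preserves the profile.

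**Lemma 2.** **Label**$(C)$ runs in time $2^{\mathrm{poly}(1/\varepsilon)}\mathrm{poly}(n)$. With probability at least $1-n^{-2}$, its output satisfies
$$X(\lambda)\le D(\lambda^*)+O(\varepsilon)M_C+O\big(\beta\varepsilon^{-1}\log(1/\varepsilon)\big)\,s\,U(\lambda^*).$$

The recursion has logarithmic depth, but summing over it loses no factor $\log n$.

**Lemma 3.** Summing over all sets $C$ on which **Label** is called,

(i) $\sum_CM_C=O(\mathrm{baseC}(G))$;

(ii) $\sum_C|C|\,U_C^*=O(X^*)$;

(iii) $\sum_CD_C^*=O(\log(1/\varepsilon))\,X^*+O(\varepsilon^2)\,\mathrm{baseC}(G)$.

Lemmas 2 and 3 are proved in Appendices B.2 and B.3.

*Proof of Theorem 1.* There are fewer than $n$ calls to **Label**, so all satisfy Lemma 2 with probability at least $1-1/n$. The relation of each triplet is fixed either by exactly one call or inside a final set of size at most 20.

The final sets are disjoint and are solved optimally. Comparing with the restrictions of $T^*$, they contribute at most $X^*$. By Lemmas 1 and 2, the calls contribute at most
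$$\sum_C\Big(D_C^*+O(\varepsilon)M_C+O\big(\beta\varepsilon^{-1}\log(1/\varepsilon)\big)\,|C|\,U_C^*\Big).$$
Lemma 3 completes the proof. ∎

## 4 Equivalence with Balanced Separators

As usual, we allow some slack in the balance. An *$a$-approximation for balanced separator* returns a $\frac1{12}$-balanced cut whose weight is at most $a$ times that of the best $\frac13$-balanced cut. The best known factor is $O(\sqrt{\log n})$ [1].

One direction of the equivalence is known [3], and Appendix C.1 recalls its short proof.

**Proposition 2.** An $a$-approximation for balanced separator gives an $18a$-approximation for Dasgupta's cost in polynomial time.

**Theorem 2.** For every $n\ge2$ and $a\ge1$ there is a bound $N_0=n^{O(\log2a)}$ with the following property. Suppose an algorithm has one of these guarantees on graphs with at most $N_0$ vertices.

- **(A)** It returns a tree whose Dasgupta cost is at most $a$ times the optimum.
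- **(B)** For some given rational $\eta\in(0,1]$, it returns a tree with $\rho_G(T)\le1+a\eta$ whenever $\rho_G^*\le1+\eta$. The number $\eta$ may depend on the number of vertices.

Then balanced separator on $n$ vertices has a $240a$-approximation that uses $\mathrm{poly}(n)$ calls to this algorithm and $\mathrm{poly}(N_0)$ further time.

Call the running time $n^{(\log\log n)^{O(1)}}$ *near-polynomial*. Taking $a=\Theta((\log n\log\log n)^\gamma)$ in Theorem 2 gives the following.

**Corollary 2.** Let $0\le\gamma<1/2$. Suppose (A) or (B) can be achieved with factor $O((\log n)^\gamma)$ in near-polynomial time. Then balanced separator has an $O((\log n\log\log n)^\gamma)$-approximation in near-polynomial time.

With Proposition 2, this shows that the two problems have the same best exponent of $\log n$ in near-polynomial time. Case (B) also applies to a constant-factor approximation on graphs with $\rho_G^*\le1+(\log n)^{-\gamma}$. Corollary 1 provides such an approximation for $\gamma=1/2$. Providing it for any smaller $\gamma$ would improve on [1].

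**The construction.** A cheap balanced cut does not by itself give a cheap tree, because its two sides may be expensive to divide further. We take a power of $G$, so that the same cut can be used many times. We also move almost all the vertices to pendant positions, which limits the cost of the last levels.

Given integers $h,J\ge1$ and a number $L>0$, define a graph $H$ as follows.

- The *core* vertices are the elements of $V^h$. If two of them differ in exactly one coordinate, where they have values $i$ and $j$, join them with weight $w_{ij}/n^{h-1}$.
- Each core vertex has $J$ *pendant* neighbors, each attached with weight $L/(Jn^h)$.

Thus $H$ has $N=(J+1)n^h$ vertices and total weight $hW+L$. For $S\subseteq V$, write $w(\partial S)$ for the weight of its cut in $G$, and put $\mathrm{var}(S)=\frac{|S|}n\big(1-\frac{|S|}n\big)$.

**Lemma 4.** Suppose $G$ has a $\frac14$-balanced cut of weight at most $B$. If $(3/4)^hL\le B$ and $JB\ge hW+L$, then $H$ has a tree of Dasgupta cost at most $6NB$.

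**Lemma 5.** Given a $\frac13$-balanced cut of $H$ of weight $z\le L/20$, we can find in time $\mathrm{poly}(N)$ a set $\emptyset\ne S\subsetneq V$ with $w(\partial S)\le6z\cdot\mathrm{var}(S)$.

The lemmas and Theorem 2 are proved in Appendices C.2 and C.3.

**The semidefinite relaxation.** For a graph on $N$ vertices, the relaxation of Dasgupta's cost in [3] has unit vectors $v_i^t$ for $0\le t<N$. With $x_{ij}^t=1-\langle v_i^t,v_j^t\rangle$, it minimizes $\sum_t\sum_{\{i,j\}}w_{ij}x_{ij}^t$ subject to these constraints:

- each $x^t$ satisfies the triangle inequality;
- $x_{ij}^0=1$ for $i\ne j$, and $x^t\le x^{t-1}$;
- $\sum_jx_{ij}^t\ge N-t$ for all $i$ and $t\ge1$.

Its integrality gap is $O(\sqrt{\log N})$ [3].

A graph $G$ has *Goemans–Linial gap at least $g$* if there is a squared Euclidean distance $d$ on $V$ that satisfies the triangle inequality and the following conditions. Its mean over two independent uniform vertices is 1. With $B=\sum_{\{i,j\}}w_{ij}d(i,j)>0$,
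$$w(\partial S)\ge2gB\cdot\mathrm{var}(S)\qquad\text{for all }S\subseteq V.\tag{3}$$

**Theorem 3.** If a graph on $n$ vertices has Goemans–Linial gap at least $g\ge3$, then the relaxation above has integrality gap $\Omega(g)$ on some graph with $n^{O(\log g)}$ vertices.

The proof is in Appendix C.4. The preprint [15] gives Goemans–Linial gap $\Omega(\sqrt{\log n}/(\log\log n)^3)$ for infinitely many $n$. Given that result, Theorem 3 yields the gap
$$\Omega\big(\sqrt{\log N}/(\log\log N)^{7/2}\big)$$
for hierarchical clustering, for infinitely many $N$. Nothing else in this paper depends on [15].

## A Missing details from Section 2

### A.1 Proof of Claim 1

(i) Let $n_2(\tau)$ and $n_3(\tau)$ count the triplets with exactly two and exactly three edges in $G_\tau$. Then
$$\mathrm{baseC}(G)=\int_0^\infty(n_2+2n_3)\,d\tau,\qquad\sum_v\binom{d_v}2=n_2+3n_3\le\tfrac32(n_2+2n_3).$$
The claim follows because $d^2\le4\binom d2$ for $d\ge2$.

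(ii) Put $\ell=\ell_T(i,j)$. The union of the neighborhoods of $i$ and $j$ in $G_\tau$ contains $i$ and $j$, and has fewer than $2\ell/5$ vertices. So at least $3\ell/5$ leaves $k$ below their lowest common ancestor lie outside this union.

For each such $k$, the only edge of the triplet $\{i,j,k\}$ is $ij$. The tree merges $k$ with $i$ or with $j$ first, so the relation is violated at $\tau$. ∎

## B Missing details from Section 3

### B.1 Proof of Lemma 1

Restrict $T^*$ to $C$. Starting from $C_0=C$, repeatedly descend to the larger child. Stop at the first cluster $C_t$ with $|C_t|\le s/2$. The *pieces* $P_r=C_{r-1}\setminus C_r$, for $1\le r\le t$, are clusters of size at most $s/2$.

Scan the pieces in order and group them into *runs*. Add the next piece to the current run if the total size stays at most $\varepsilon s$, and otherwise start a new run. Each run is a single piece or has size at most $\varepsilon s$. Two consecutive runs together have size more than $\varepsilon s$, so there are at most $2/\varepsilon+1$ runs.

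Let $\lambda^*$ number the runs in order and give $C_t$ the next label. It uses at most $q$ labels, and its classes have size at most $s/2$.

A pair with different labels is separated at some $C_r$ with $r<t$, and $|C_r|>s/2$. Hence $U(\lambda^*)\le U_C^*$.

Call a triplet *exceptional* if two of its vertices lie in a common run of more than one piece. Consider a relation fixed by $\lambda^*$ on a triplet that is not exceptional.

- If two labels are equal, their class is a cluster of the restricted tree. So that pair is also merged first in $T^*$.
- If all labels differ, the vertex with the smallest label is also split off first in $T^*$.

These relations therefore contribute at most $D_C^*$ to $D(\lambda^*)$.

Each vertex lies in at most $\varepsilon s^2+\varepsilon s^2/2$ exceptional triplets. Since $\hat R(i,j|k)\le m_i+m_j+m_k$, the exceptional triplets contribute at most $2\varepsilon s^2\sum_vm_v=2\varepsilon M_C$. ∎

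### B.2 Proof of Lemma 2

Vertex weights in Step 2 are handled by replacing each $v$ with $\mu(v)$ copies. The copies are joined by edges so heavy that no $\beta$-approximate solution separates them. The resulting graph has at most $2n$ vertices.

Step 2 tries polynomially many values of $\phi$. Step 3 tries at most $q^{2/\theta}(2/\delta+1)^\kappa=2^{\mathrm{poly}(1/\varepsilon)}$ choices. This gives the running time.

We show that one repetition produces a suitable candidate with constant probability. Assume that the conclusion of Proposition 1 holds.

**Claim 2.** Let $\lambda$ and $\lambda'$ be labelings of $C$.

(i) If they differ only on a set of $\mu$-weight at most $\xi s$, then $|D(\lambda)-D(\lambda')|\le2\xi M_C$.

(ii) If their profiles differ by at most $3\delta s$ in every coordinate, then $|D(\lambda)-D(\lambda')|\le26\varepsilon M_C$.

*Proof.* (i) A triplet contributes between 0 and $\bar m\,\mu(i)\mu(j)\mu(k)$ to $D$. Over the triplets meeting the given set, these bounds sum to at most $\bar m\cdot\xi s\cdot(2s)^2/2=2\xi M_C$.

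(ii) Let $\mathcal L$ be the set of label triples $(x,y,z)$ with $x=y\ne z$ or $z<\min(x,y)$. These are exactly the cases in which the first two vertices are merged first. Hence
$$D(\lambda)=\frac{\bar m}2\sum_{(x,y,z)\in\mathcal L}f(\hat C_x,\hat C_y,\hat C_z).$$
Proposition 1 approximates each term within $8\gamma s^3$. A product of three profile entries changes by at most $3\cdot3\delta s\cdot(2s)^2=36\delta s^3$. So each term changes by at most
$$16\gamma s^3+36\delta s^3\sum_t|c_t|\le52\gamma s^3 .$$
There are at most $q^3=\varepsilon/\gamma$ terms. ∎

**The decomposition.** Write $U^\circ=U(\lambda^*)$. If $U^\circ=0$, take $\phi=0$. Otherwise $U^\circ$ lies between the largest $u_{ij}$ cut by $\lambda^*$ and $s^2$ times that value. So one of the values tried satisfies
$$U^\circ/(\varepsilon s)\le\phi\le2U^\circ/(\varepsilon s).$$
Fix this $\phi$.

For each split, charge $2\beta\phi\,\mu(v)$ to every vertex $v$ on the side of smaller $\mu$-weight. By (2) this pays for the split. Whenever $v$ is charged, its part was heavy and loses at least half its weight. So $v$ is charged at most $\log_2(4/\theta)$ times. The total $u$-weight between different parts is therefore at most
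$$4\beta\phi s\log_2(4/\theta)=O\big(\beta\varepsilon^{-1}\log(1/\varepsilon)\big)\,U^\circ.\tag{4}$$

At the end, every heavy part $K$ satisfies
$$u(S,K\setminus S)>\phi\min\{\mu(S),\mu(K\setminus S)\}\qquad\text{for all }\emptyset\ne S\subsetneq K.\tag{5}$$
Indeed, a set violating (5) has $u(S,K\setminus S)/(\mu(S)\mu(K\setminus S))\le2\phi/\mu(K)$. The approximation algorithm would then have returned a cut satisfying (2).

**Making $\lambda^*$ constant on heavy parts.** In each heavy part, give all vertices the label of $\lambda^*$ that has the largest $\mu$-weight there. Call the resulting labeling $\lambda'$.

Every other label class in a heavy part has at most half the weight of that part. Apply (5) to each such class and add the inequalities. Each pair cut by $\lambda^*$ is counted at most twice. So if the relabeled vertices have total weight $\omega>0$, then $\phi\omega<2U^\circ$.

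This is impossible if $U^\circ=0$, and otherwise it gives $\omega<2\varepsilon s$. By Claim 2(i),
$$D(\lambda')\le D(\lambda^*)+4\varepsilon M_C .$$
The classes of $\lambda'$ have size at most $s/2+2\varepsilon s$. Inside the parts, $\lambda'$ cuts $u$-weight at most $U^\circ$.

**Rounding.** Consider the choice in Step 3 that agrees with $\lambda'$ on the heavy parts and whose target is within $\delta s$ of the profile of $\lambda'$. Then $\lambda'$ is feasible for the linear program, so the optimum is at most $2U^\circ$. Let $\lambda$ be the rounded labeling.

By Markov's inequality, with probability at least $3/4$, $\lambda$ cuts $u$-weight at most $8U^\circ$ inside the parts.

Each coordinate of the profile of $\lambda$ is a constant plus a sum of independent variables, one for each light part $K$, with values in $[0,\mu(K)]$. Its variance is at most $\sum_{K\text{ light}}\mu(K)^2\le2\theta s^2$. By Chebyshev's inequality, all $\kappa$ coordinates are within $\delta s$ of their means with probability at least $1-2\kappa\theta/\delta^2=3/4$.

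With probability at least $1/2$, both events occur. The profiles of $\lambda$ and $\lambda'$ then differ by at most $3\delta s$ in each coordinate. This has two consequences:

- The classes of $\lambda$ have size at most $s/2+2\varepsilon s+3\delta s\le3s/4$.
- By Claim 2(ii), $D(\lambda)\le D(\lambda^*)+30\varepsilon M_C$.

Also, $U(\lambda)$ is at most $8U^\circ$ plus the quantity in (4). By (1), $\lambda$ satisfies the bound of the lemma. One repetition succeeds with probability at least $9/20$, so $O(\log n)$ repetitions suffice. ∎

### B.3 Proof of Lemma 3

The sets $C$ containing a given vertex form a chain. Their sizes exceed 20 and decrease by a factor of at least $4/3$ at each step.

(i) By the definition of $m_v$,
$$\sum_CM_C=\int_0^\infty\sum_v\ \sum_{C\ni v,\ |C|\le10d_v(\tau)}|C|^2\,d\tau .$$
The inner sum is empty unless $d_v(\tau)>2$. It is dominated by a geometric series, so it is $O(d_v(\tau)^2)$. Apply Claim 1(i).

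(ii) The weight $u_{ij}$ defined for $C$ is the measure of the set of $\tau$ for which $ij$ is an edge of $G_\tau$ and $d_i(\tau),d_j(\tau)<|C|/10$. Fix $\tau$ and an edge $ij$ of $G_\tau$, and put $\ell=\ell_{T^*}(i,j)$.

This edge contributes $|C|$ only for sets $C\ni i,j$ with $|C|<2\ell$ and $d_i(\tau),d_j(\tau)<|C|/10$. These contributions sum to at most $8\ell$. If there is any contribution, both degrees are below $\ell/5$. Claim 1(ii) then gives at least $3\ell/5$ relations of $T^*$ that are violated at $\tau$ and have $ij$ as their only edge.

Different edges give different relations. Summing over edges and integrating over $\tau$ bounds the total by $\frac{40}3X^*$.

(iii) Fix $\tau$ and a relation of $T^*$ violated at $\tau$. Let $v$ be a vertex of largest degree in its triplet, and put $d=d_v(\tau)$. At this $\tau$, the relation contributes to $D_C^*$ only if $C$ contains the triplet and $|C|\le10d$.

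There are $O(\log(1/\varepsilon))$ such sets with $|C|\ge\varepsilon d$. Over all relations and all $\tau$, they contribute $O(\log(1/\varepsilon))X^*$.

Charge the contributions with $|C|<\varepsilon d$ to $v$. For a fixed $C$, the vertex $v$ lies in at most $|C|^2$ triplets. So at $\tau$ it receives at most
$$\sum_{C\ni v,\ |C|<\varepsilon d_v(\tau)}|C|^2=O\big(\varepsilon^2d_v(\tau)^2\big),$$
and it receives nothing if $d_v(\tau)<2$. By Claim 1(i), these charges total $O(\varepsilon^2)\,\mathrm{baseC}(G)$. ∎

## C Missing details from Section 4

### C.1 Proof of Proposition 2

Split every cluster $C$ with the given algorithm. Apply Observation 1 to the restriction of $T^*$ to $C$. It shows that the split costs at most $a|C|$ times the total weight of the pairs in $C$ with $\ell_{T^*}(i,j)>2|C|/3$.

The sizes of the clusters containing a pair decrease by a factor of at least $12/11$ at each step. So the pair $ij$ is charged at most $12\cdot\frac32\,a\,w_{ij}\,\ell_{T^*}(i,j)$ in total. ∎

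### C.2 Proofs of Lemmas 4 and 5

*Proof of Lemma 4.* Let $S$ be one side of the given cut. For $r=1,\dots,h$, split every current cluster according to whether the $r$-th coordinate lies in $S$. Each pendant vertex follows its core vertex.

Round $r$ cuts total weight at most $B$, in clusters of size at most $(3/4)^{r-1}N$. These rounds therefore cost at most $4NB$.

Next, in each cluster, separate the pendant vertices from the core vertices. This costs at most $L(3/4)^hN\le NB$.

Complete the tree arbitrarily. The remaining edges lie in clusters of size at most $n^h$, so they cost at most $hWn^h\le NB$. ∎

*Proof of Lemma 5.* Let $A$ be the set of core vertices on one side of the cut. At most a fraction $z/L\le1/20$ of the pendant vertices are separated from their core vertex. Hence both $A$ and its complement contain at least a fraction $\frac13-\frac1{20}>\frac14$ of $V^h$. So the indicator of $A$ has variance at least $3/16$.

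A *line* in direction $r$ is obtained by fixing all coordinates except the $r$-th. Its intersection with $A$ is identified with a set $S\subseteq V$. Let $\mathbb E_r$ denote the average over lines in direction $r$.

The Efron–Stein inequality [6] bounds the variance of a function of independent coordinates by the sum of its expected variances in the single coordinates. Together with the definition of the core weights, it gives
$$\sum_{r=1}^h\mathbb E_r\,\mathrm{var}(S)\ge\frac3{16},\qquad\sum_{r=1}^h\mathbb E_r\,w(\partial S)\le z .$$
So some line has $\mathrm{var}(S)>0$ and $w(\partial S)\le\frac{16}3z\cdot\mathrm{var}(S)$. We find it by checking all lines. ∎

### C.3 Proof of Theorem 2

**Finding one sparse cut.** Suppose we are given $B>0$ such that $G$ has a $\frac14$-balanced cut of weight at most $B$. We show how to find a set $\emptyset\ne S\subsetneq V$ with
$$w(\partial S)\le180aB\cdot\mathrm{var}(S).\tag{6}$$

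Put $L=600aB$, and lower every weight larger than $L$ to $L$. This does not change any cut of weight below $L$, and all other cuts still have weight at least $L$. So it suffices to prove (6) for the new weights. Now $W\le n^2L$.

Build $H$ with
$$h=\lceil\log_{4/3}(600a)\rceil,\qquad J=\lceil600a(hn^2+1)\rceil .$$
Then $N+3\le n^{O(\log2a)}$, and we take $N_0=N+3$. By Lemma 4, $H$ has a tree $T_0$ of cost at most $6NB$. We claim that the assumed algorithm yields a tree for $H$ of cost at most $20aNB$. In case (A) this is immediate.

In case (B), let $H^+$ be the disjoint union of $H$ and a triangle whose edges have weight $3NB/\eta$. A triplet meeting both parts has at most one edge, so
$$\mathrm{baseC}(H^+)=\mathrm{baseC}(H)+6NB/\eta .$$
Consider the tree that first splits off the triangle and then follows $T_0$. Its excess equals that of $T_0$ on $H$, which is at most $6NB$. Hence $\rho_{H^+}^*\le1+\eta$.

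Since $\mathrm{baseC}(H)\le6NB$ and $\eta\le1$, the algorithm returns a tree of excess at most
$$a\eta\cdot\mathrm{baseC}(H^+)\le12aNB .$$
The restriction of this tree to $H$ has Dasgupta cost at most
$$\mathrm{baseC}(H)+12aNB+2(hW+L)\le20aNB .$$
This proves the claim.

By Observation 1, we obtain a $\frac13$-balanced cut of $H$ of weight at most $30aB=L/20$. Lemma 5 now gives (6).

**Finding a balanced cut.** Let $\mathrm{opt}$ be the least weight of a $\frac13$-balanced cut of the input graph. If $\mathrm{opt}=0$, no connected component has more than $2n/3$ vertices. A $\frac13$-balanced union of components can then be found greedily.

Otherwise, try all values $B=2^rw_{ij}>0$ with $0\le r\le\lceil2\log_2n\rceil$. One of them lies in $[\mathrm{opt},2\,\mathrm{opt}]$. We abandon any value for which a step fails, and return the lightest cut found.

While fewer than $n/12$ vertices have been removed, the optimal cut restricts to a $\frac14$-balanced cut of the remaining graph. Find a cut satisfying (6) in that graph and remove its smaller side $S$. At least $11n/12$ vertices were present, so this cuts weight at most $200aB|S|/n$.

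At the end, between $n/12$ and $7n/12$ vertices have been removed. They form one side of a $\frac1{12}$-balanced cut of weight at most $\frac7{12}\cdot200aB\le240a\cdot\mathrm{opt}$. ∎

### C.4 Proof of Theorem 3

Put $\zeta=19/20$. We first show that
$$\mathbb E_j\,e^{-d(i,j)}\le\zeta\qquad\text{for every }i\in V,\tag{7}$$
where $j$ is uniform in $V$.

Suppose (7) fails for $i$. Markov's inequality, applied to $1-e^{-d(i,j)}$, shows that at least $3/4$ of the vertices satisfy $d(i,j)\le1/4$. Let $F(j)=\max\{d(i,j)-\frac14,0\}$. The triangle inequality gives $\mathbb E_j\,d(i,j)\ge1/2$, so $\mathbb EF\ge1/4$. Since $F$ vanishes on at least $3/4$ of the vertices, $\mathbb E|F(j)-F(k)|\ge3/8$.

The function $F$ is 1-Lipschitz for $d$. Integrating (3) over its level sets gives
$$B\ge\sum_{\{j,k\}}w_{jk}|F(j)-F(k)|\ge gB\,\mathbb E|F(j)-F(k)|\ge\tfrac38gB .$$
This contradicts $g\ge3$ and proves (7).

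Put $L=gB$ and lower every weight larger than $L$ to $L$. Condition (3) still holds, because its right side is at most $L/2$. We also still have $\sum w_{ij}d(i,j)\le B$. Let $h$ be the least integer with $\zeta^h\le1/g$, and let $J=\lceil(hW+L)/B\rceil$. Since $W\le n^2L$, the graph $H$ has $N=n^{O(\log g)}$ vertices.

**Every tree is expensive.** Let $z$ be the weight of a $\frac13$-balanced cut of $H$. Either $z>gB/20$, or Lemma 5 and (3) give $z\ge gB/3$. By Observation 1, every tree for $H$ costs at least $gNB/30$.

**The relaxation is cheap.** For $1\le r\le h$ and core vertices $y,y'$, define
$$k_r(y,y')=\exp\Big(-\sum_{l\le r}d(y_l,y'_l)\Big).$$
The sum in the exponent is a squared Euclidean distance. By Schoenberg's theorem [18], $k_r$ is therefore a Gram matrix of unit vectors. The function $1-k_r$ satisfies the triangle inequality, because $1-e^{-x}$ is increasing, concave and zero at 0. The core edges have total weighted length at most $rB$ under $1-k_r$.

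For each $t$, use the first of the following cases that applies.

1. If $t<n^h$, make all vectors orthogonal. These levels cost at most $n^h(hW+L)\le NB$.

2. If $t<\zeta^hN$, use $k_h$ on the core, and make each pendant vector orthogonal to all others. Then $\sum_j(1-x_{ij}^t)\le n^h\le t$. These levels cost at most $\zeta^hN(hB+L)=O(NB)$.

3. Otherwise, let $r\in\{1,\dots,h\}$ be least with $\zeta^rN\le t$. Use $k_r$ on the core, and give each pendant vertex the vector of its core vertex. By (7), $\sum_j(1-x_{ij}^t)\le\zeta^rN\le t$. These levels cost at most $\sum_{r\ge1}\zeta^{r-1}N\cdot rB=O(NB)$.

The distances do not increase with $t$, so all constraints hold. The relaxation has value $O(NB)$, and the gap is $\Omega(g)$. ∎
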